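# Synchronization and extensive chaos in the Burridge–Knopoff model with self-similar springs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akishin, Altaisky, Antoniou, Budnik and Ivanov equipped the Burridge–Knopoff (BK) model with self-similar nonlinear springs. Their simulations suggested that the nonlinearity synchronizes the blocks and strengthens the events, and that the chain moves like a set of randomly kicked oscillators. We prove such effects for a slowly loaded ring of $N$ blocks with weak nonlinearity. At any coupling, the nonlinearity creates a periodic rupture of the whole ring. At weak coupling, a single number $\Gamma$ determines the fate of nearby single-block motions. For $\Gamma<1$ they converge to this rupture, uniformly in $N$. For $\Gamma>1$ they are captured by a set on which all $N-1$ Lyapunov exponents are positive. For velocity-weakening friction, even $N$ and arbitrarily strong coupling, the topological entropy is at least proportional to $N$.

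## 1. Introduction

A fault stores elastic energy slowly and releases it in short, irregular slips. The BK chain [1,2] reproduces this behavior with blocks, springs and friction alone. Akishin et al. [3] argued that the self-similarity of rock calls for springs whose stiffness is a power of their length. From simulations they inferred that such springs promote collective motion and stronger events.

The evidence for chaos in the BK model has been numerical or experimental. Chaos was found for two unequal blocks [4], for two and three identical blocks [5], and for long chains [6]. Exact analysis of two identical blocks with harmonic springs and Coulomb friction yields only periodic motions [7,8]. Synchronization of two or three weakly coupled sliders has been studied by phase reduction [9]. Chaos has been proved for a single driven body with dry friction [10]. We know of no proof of chaos or of ring-wide synchronization for a BK chain of arbitrary length.

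We supply both proofs, and in both the self-similar stiffness causes the effect. The harmonic ring has a neutral family of periodic motions in which blocks slip one at a time. Nonlinear springs make the state drift through this family until one block begins to trigger the next. The resulting kicks either lock the blocks together (Theorems 1 and 2) or make them chaotic (Theorems 3 and 4).

Several ideas come from earlier work. Neutral single-site cycles and marginal triggering are familiar from earthquake automata [11,12], and a traveling wave of single-block slips appears in [6]. Our return map is of border-collision type [13], a known route to chaos in friction oscillators [14]. Section 6 uses a lattice version of the snap-back repeller [15].

Section 2 fixes the model and Section 3 introduces the self-similar springs. Section 4 derives the return map from the equations of motion. Section 5 treats synchronization and its loss, and Section 6 proves the entropy bound.

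## 2. The Burridge–Knopoff model

Consider a ring of $N\ge3$ blocks, numbered in the direction of slip. In the units of [2,3], the elastic force on block $n$ and its law of sliding are

$$
f_n=\lambda-u_n+\kappa\,[g(u_{n+1}-u_n)-g(u_n-u_{n-1})],\qquad \ddot u_n=f_n-\phi(\dot u_n). \tag{1}
$$

Here $\lambda=\nu t$ is the load, $\kappa=l^2$ is the coupling, and $g$ is the tension of a spring. A block at rest starts when $f_n$ reaches 1. The friction $\phi$ is smooth and positive, with $\phi(0)=1-\sigma$, $0<\sigma<1$, and $\sup\phi'<2$.

We use the standard slow-loading limit [16]: $\lambda$ is frozen during an event, and between events it rises until some block starts.

Let $g(\Delta)=\Delta$ and $K=1+2\kappa$. A block slipping between fixed neighbors obeys

$$
\ddot x+Kx=1-\phi(\dot x),\qquad x(0)=\dot x(0)=0. \tag{2}
$$

Put $v=\dot x$. The energy $v^2/2+Kx^2/2-x$ decreases, so $v\le K^{-1/2}$ and $Kx<2$. Also $\ddot v+\phi'(v)\dot v+Kv=0$.

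Since $x$ is bounded, $v$ cannot increase forever. Once $\dot v$ has vanished, the polar angle of $(\dot v,\sqrt K v)$ grows at a rate of at least $\sqrt K-\frac12\max(0,\sup\phi')>0$ until it reaches $\pi$. The block therefore stops at a finite time $T$, with slip $s=x(T)$ and deceleration $b=-\dot v(T)>0$. The remaining force $1-Ks$ exceeds $-1$, so there is no back slip.

A small extra force $f(t)$ produces a deviation $y$ with $\ddot y+\phi'\dot y+Ky=f$. The Wronskian $W=v\dot y-\dot vy$ satisfies $\dot W=-\phi'W+vf$. Hence the slip changes, to first order, by

$$
y(T)=\int_0^T\psi f\,dt,\qquad \psi(t)=\frac{v(t)}{b}\exp\Big(-\int_t^T\phi'(v)\,dt'\Big)>0. \tag{3}
$$

Define

$$
\chi=\int_0^T\psi\,dt,\qquad \Gamma=K\chi-1,\qquad \beta=\kappa\chi .
$$

A block released with a small excess force $e$ thus ends $\Gamma e$ further below its threshold.

For $f=1$, the function $1-Ky$ solves the homogeneous equation. Its Wronskian with $v$ gives $\Gamma=(\sigma/b)\exp(-\int_0^T\phi'dt)$. Integrating $\frac{d}{dt}(\dot v^2+Kv^2)=-2\phi'\dot v^2$ eliminates $\sigma/b$:

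$$
\Gamma=\exp\Big(-\int_0^T\phi'(v)\,\frac{Kv^2}{\dot v^2+Kv^2}\,dt\Big). \tag{4}
$$

So $\Gamma>1$ for velocity weakening, $\Gamma=1$ for Coulomb friction, and $\Gamma<1$ for velocity strengthening.

For example, take $\phi=(1-\sigma)/(1+Dv)+Ev$ with $\sigma\le\frac12$ and the constants $l=10$, $D=5$, $E=1$ of [3]. Then $v<0.071$, so $\phi'<0$ throughout the slip and $\Gamma>1$.

## 3. Scale dependent BK model

### 3.1 Slip with self-similar springs

The spring of [3], with relaxed length $a$ and extension $\Delta$, has tension

$$
g(\Delta)=\Delta\,(1+\Delta/a)^{-\epsilon}=\Delta+\epsilon h(\Delta)+O(\epsilon^2),\qquad h(\Delta)=-\Delta\ln(1+\Delta/a). \tag{5}
$$

We assume $a>s$ and write $\mu=\kappa\epsilon$. The function

$$-h''(\Delta)=(a+\Delta)^{-1}+a(a+\Delta)^{-2}$$

is positive and decreasing.

Release a block with force $1+e$ between fixed neighbors. Let its right and left springs have initial extensions $\Delta_r$ and $\Delta_l-s$. The slip is a smooth function of these data, and (3) gives

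$$
S=s+\chi e+\mu\,[R(\Delta_r)+L(\Delta_l)]+O(e^2+\epsilon^2), \tag{6}
$$

where

$$
R(\Delta)=\int_0^T\!\psi\,[h(\Delta-x)-h(\Delta)]\,dt,\qquad L(\Delta)=\int_0^T\!\psi\,[h(\Delta-s)-h(\Delta-s+x)]\,dt .
$$

Differentiating,

$$
R'(\Delta)=-\int_0^T\!\psi\int_0^{x}h''(\Delta-x+r)\,dr\,dt,\qquad L'(\Delta)=-\int_0^T\!\psi\int_0^{x}h''(\Delta-s+r)\,dr\,dt. \tag{7}
$$

Since $x<s$ during the slip, it follows that

$$
L'(\Delta)>R'(\Delta)>0\qquad(0\le\Delta\le s). \tag{8}
$$

### 3.2 Reference states

We study motions in which the blocks slip in the order $1,\dots,N$. One such round is a *cycle*. A *state* is a configuration at the start of a cycle, taken modulo translation.

The *failure load* $Z_n(u)$ is the value of $\lambda$ at which $f_n=1$. Let $\zeta_n$ be the value of $Z_n$ after blocks $1,\dots,n-1$ have been advanced by exactly $s$. Then $\partial\zeta/\partial u=\mathcal K+O(\epsilon)$, where

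$$(\mathcal Ky)_n=Ky_n-\kappa(y_{n-1}+y_{n+1}).$$

The matrix $\mathcal K^{-1}$ has positive entries and unit row sums. The $\zeta_n$ are therefore coordinates, with bounds in the maximum norm $\|\cdot\|$ that do not depend on $N$. We normalize $\zeta_1=0$ at the start of each cycle.

Put $\Delta_n=u_{n+1}-u_n$ for $n<N$, $\Delta_0=\Delta_N=u_1+s-u_N$, and $\zeta_{N+1}=\zeta_1+s$. For $\epsilon=0$,

$$
\gamma_n:=\zeta_{n+1}-\zeta_n=(\mathcal K\Delta)_n,\qquad \sum_n\gamma_n=s. \tag{9}
$$

A *reference state* is a state of the harmonic ring with all $\gamma_n\ge0$ and $\gamma_N>0$. It has $0<\Delta_n<s$.

In such a state, block $n\ge2$ stays at least $\kappa s$ below threshold until block $n-1$ starts. Its force then rises monotonically to $1-\gamma_{n-1}$. After its own slip, every block stays at least $\gamma_N$ below threshold for the rest of the cycle. Thus each block slips by $s$, and the motion is periodic. If all $\gamma_n>0$, every event involves just one block.

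To a reference state we attach the numbers $w_n=R(\Delta_n)+L(\Delta_{n-1})$.

## 4. The return map

A block is *triggered* if it starts before its predecessor stops. The next lemma controls the interval in which both move.

**Lemma 1.** *Let block $n-1$ slide alone. Suppose that, if block $n$ were held, block $n-1$ would stop with deceleration close to $b$ and leave on block $n$ a force $1+e$, with $e>0$ small. Then block $n-1$ actually stops $e^{3/2}H_1$ beyond this virtual position. If block $n+1$ is held, block $n$ slips by $S+e^{3/2}H_2$, where $S$ is given by (6) with block $n-1$ in its virtual position. The functions $H_1,H_2$ are smooth in $\sqrt e$ and in the local data: $\epsilon$, the adjacent extensions and the deceleration.*

*Proof.* Block $n$ starts a time $r$ before the virtual stop. The force still to be transmitted to it is $e=cr^2+O(r^3)$, with $c$ close to $\kappa b/2$. This relation is smooth, so $r$ is a smooth function of $\sqrt e$ and the data.

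Extend $\phi$ smoothly to negative velocities, so that the two-block problem is defined for either sign of $r$. Both stops are simple zeros of a velocity. Both final positions are therefore smooth in $r$ and the data.

The overlap lasts a time $O(r)$. During it, block $n$ moves by $O(r^2)$, and block $n-1$ is within $O(r^2)$ of its virtual stop. Each block thus feels, for a time $O(r)$, a force differing by $O(r^2)$ from that in its comparison motion. Block $n-1$ consequently stops within $O(r^4)$ of its virtual position, and afterwards the force on block $n$ is off by only $O(r^4)$. By Gronwall's inequality, the final position of block $n$ is off by $O(r^3)$. Taylor's formula lets us factor $r^3$ out of both errors. ∎

The corrections $e^{3/2}H_{1,2}$, extended by zero to $e\le0$, are $C^1$ with gradient $O(\sqrt{|e|})$.

Now take a state within $\delta$ of a reference state, with $\delta$ small and $0\le\epsilon\le\delta$. We use the following notation.

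- $s+q_n$ is the slip of block $n$.
- $s+p_n$ is the slip it would make if block $n+1$ were held.
- $\hat\zeta_n$ is its failure load once block $n-1$ has moved by $s+p_{n-1}$, with $\hat\zeta_1=\zeta_1$.
- $\lambda_n$ is the load at which it slips.
- A superscript $+$ refers to the next cycle.

**Lemma 2.** *As long as $e,p,q$ remain $O(\delta)$, the blocks slip in order and*

$$
\begin{aligned}
\hat\zeta_n&\doteq\zeta_n-\kappa p_{n-1}-\kappa q_1\mathbf 1_{n=N}\quad(n\ge2),\\
\lambda_n&=\max_{j\le n}\hat\zeta_j,\qquad e_n=\lambda_n-\hat\zeta_n,\\
p_n&\doteq q_n\doteq\chi e_n+\mu w_n,\\
\zeta_n^+&\doteq\zeta_n+(\mathcal Kq)_n-(\mathcal Kq)_1 .
\end{aligned}\tag{10}
$$

*Here $\doteq$ means equality up to a $C^1$ remainder depending on boundedly many sites. Its gradient is $O(\sqrt\delta)$, and its size is $O(\sqrt\delta)$ times the sum of $\epsilon$ and the values of $|e|,|p|,|q|$ at those sites.*

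*Proof.* The margins found in Section 3.2 persist. Hence only block $n$ can be set off by block $n-1$, and only near the end of the latter's slip. This happens if $\hat\zeta_n<\lambda_{n-1}$. Otherwise the event ends and the load rises to $\hat\zeta_n$. This proves the second line.

The first and last lines follow from $\partial Z/\partial u=\mathcal K+O(\epsilon)$. The third is (6) combined with Lemma 1. ∎

Equations (10) are solved successively in $n$ and define a continuous return map $F:\zeta\mapsto\zeta^+$. For fixed $N$, the variables $e,p,q$ are automatically $O(\delta)$. The remainders are local, so their constants do not depend on $N$ when $\gamma_N$ is bounded below.

Let $I$ be a set of blocks containing block 1. Replace the maximum in (10) by $\lambda_n=\hat\zeta_n$ for $n\in I$ and by $\lambda_n=\lambda_{n-1}$ otherwise. This gives a $C^1$ *branch* $F_I$. It agrees with $F$ wherever $I$ is the true set of untriggered blocks.

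## 5. Results

### 5.1 Ring-wide events at any coupling

Throughout Section 5 the reference state is the *marginal state* $\zeta=0$, that is, $\gamma=(0,\dots,0,s)$. By (9), $\Delta_n$ is proportional to $\cosh(c(n-N/2))$ for $0\le n\le N$, where $2\kappa\cosh c=K$. Therefore

$$\Delta_N>\Delta_1=\Delta_{N-1}\ge\Delta_n\qquad(1\le n<N).$$

For $2\le n<N$, the monotonicity of $R$ and $L$ gives $w_n<w_1$. For the last block, (8) gives

$$w_1-w_N=(L-R)(\Delta_N)-(L-R)(\Delta_1)>0.$$

Thus

$$
\eta_n:=w_1-w_n>0\qquad(2\le n\le N). \tag{11}
$$

In words, self-similar springs make the nucleating block slip further than all the others.

We follow the initial states

$$\mathcal S_\delta=\{0<\zeta_2<\dots<\zeta_N<\delta\}.$$

With harmonic springs, each of them produces only single-block events, forever.

**Theorem 1.** *Fix $\kappa>0$ and $N\ge3$. There is $\delta>0$ such that the following hold for all sufficiently small $\epsilon>0$.*

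*(a) Every motion starting in $\mathcal S_\delta$ produces a multi-block event within $O(\delta/\epsilon)$ cycles.*

*(b) There is a periodic motion in which every event ruptures the whole ring, traveling in the direction of slip.*

*(c) This motion is linearly unstable if $\Gamma\ge1$.*

*Proof.* (a) While all events are single, $e=0$ and

$$\zeta_n^+-\zeta_n=\mu[(\mathcal Kw)_n-(\mathcal Kw)_1]+O(\mu\sqrt\delta).$$

Since $w_1$ is the largest entry of $w$, we have $(\mathcal Kw)_1\ge w_1$. At an index $j$ of the smallest entry, $(\mathcal Kw)_j\le w_j$. So $\zeta_j$ falls by at least $\mu\eta_j/2$ per cycle, while every coordinate changes by $O(\mu)$. After $O(\delta/\mu)$ cycles the state is still of size $O(\delta)$, and $\hat\zeta_j<\hat\zeta_1$. Then $e_j>0$.

(b) On the branch $I=\{1\}$, the linearized map $\zeta\mapsto(e_2,\dots,e_N)$ is triangular with diagonal $-1$. We may therefore use $e$ as coordinates. A state is fixed exactly when all slips are equal, and

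$$q_n-q_1\doteq\chi e_n-\mu\eta_n .$$

The implicit function theorem gives a solution $e_n=\mu\eta_n/\chi+o(\mu)$. By (11) all $e_n$ are positive, so this is a true motion.

(c) As $\epsilon\to0$, the linearization of (10) at this solution becomes

$$
e_n^+-\beta e_{n-1}^+=-\Gamma e_n+\beta e_{n+1}-\beta(e_2+e_N),\qquad e_1=e_{N+1}=0 .
$$

Let $U$ be the upper shift matrix and put $y=(\Gamma-\beta U)^{-1}(1,\dots,1)^T$, which has positive entries. The determinant of the linearized map has modulus $\Gamma^{N-1}[1+\beta(y_2+y_N)]$. This exceeds 1 when $\Gamma\ge1$. ∎

### 5.2 Synchronization

Now let the coupling be weak. Write $\Gamma_0$ for the value of $\Gamma$ at $\kappa=0$, and assume $a>s$ there.

As $\kappa\to0$, we have $\Delta_N\to s$ and $\Delta_n\to0$ for $1\le n<N$, uniformly in $N$. By (8), it follows that $0<\eta_{\min}\le\eta_n\le\eta_{\max}$, with constants independent of $N$ and of small $\kappa$. Put

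$$
M_n=\max(\zeta_1,\dots,\zeta_n),\qquad d_n=M_n-\zeta_n,\qquad m=\mu+\max_n d_n .
$$

For $n\notin I$, let $j(n)$ be the largest element of $I$ below $n$. Define a matrix $B_I$, acting on vectors with $y_1=0$, by

$$
(B_Iy)_n=y_n\quad(n\in I),\qquad (B_Iy)_n=(1+\Gamma_0)\,y_{j(n)}-\Gamma_0\,y_n\quad(n\notin I).
$$

**Lemma 3.** *Let $\vartheta>0$. For all sufficiently small $\kappa$ there is $\delta>0$ such that, for $\|\zeta\|\le2\delta$, $\epsilon\le\delta$ and $n\ge2$,*

$$
|\zeta_n^+-(M_n+\Gamma_0d_n-\mu\eta_n)|\le\vartheta m,\qquad |e_n-d_n|\le\vartheta m,\qquad \|DF_I-B_I\|\le\vartheta. \tag{12}
$$

*Neither the bound on $\kappa$ nor $\delta$ depends on $N$.*

*Proof.* We choose $\delta$ after $\kappa$, so the remainders in (10) are negligible.

Suppose the values of $p$ and $q$ found so far are bounded by $C_1m$. The first two lines of (10) give $|\hat\zeta_n-\zeta_n|\le3\kappa C_1m$ and $|e_n-d_n|\le6\kappa C_1m$. The third line bounds the next values of $p$ and $q$ by $C(1+6\kappa C_1)m$, with $C$ independent of $\kappa$ and $N$. The induction closes if $C_1=2C$ and $12C\kappa\le1$.

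Substituting $\mathcal K=1+O(\kappa)$ and $\chi=1+\Gamma_0+O(\kappa)$ into the last line of (10) proves the first estimate. The same induction, applied to differentials on a fixed branch, proves the third. ∎

**Theorem 2.** *Let $\Gamma_0<1$. For sufficiently small $\kappa$ there are $\delta,\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$, every motion starting in $\mathcal S_\delta$ has only ring-wide events after $O(\delta/\epsilon)$ cycles. All these motions converge exponentially to the same periodic motion. All constants are independent of $N$.*

*Proof.* Put $c=(1-\Gamma_0)\eta_{\min}/4$ and

$$\Omega=\{d_n\le\mu(\eta_n+c)\text{ for all }n\ge2\}.$$

This set contains $\mathcal S_\delta$. Choose $\vartheta<1-\Gamma_0$ so small that $\vartheta m\le c\mu$ on $\Omega$. Then (12) gives

$$
M_n-\mu(\eta_n+c)\le\zeta_n^+\le M_n-2c\mu .
$$

The upper bound implies $M_n^+\le\max(0,M_n-2c\mu)\le M_n$. The lower bound then shows that the orbit stays in $\Omega$, and hence in the range of Lemma 3.

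Within $\delta/(2c\mu)+2$ cycles the orbit therefore enters the invariant box

$$-\mu(\eta_n+c)\le\zeta_n\le-2c\mu\qquad(n\ge2).$$

There $e_n\ge d_n-\vartheta m\ge c\mu$, so all blocks $n\ge2$ are triggered. On this convex box $\|DF\|\le\Gamma_0+\vartheta<1$, so $F$ is a contraction. ∎

The seismic moment of an event, defined as the sum of its slips, thus rises from $s$ to $Ns(1+O(\epsilon))$, however small $\epsilon>0$ is.

### 5.3 Chaos near the synchronized state

**Theorem 3.** *Let $\Gamma_0>1$ and fix $N\ge3$. There is an integer $k_0$ such that the following hold for sufficiently small $\kappa$, then $\delta$, then $\epsilon>0$.*

*(a) Every motion starting in $\mathcal S_\delta$ enters a compact forward-invariant set $\mathcal A$ of diameter $O(\epsilon)$.*

*(b) On $\mathcal A$, each block $n\ge2$ is triggered at least once in any $k_0$ consecutive cycles.*

*(c) For almost every initial state in $\mathcal S_\delta$ and every tangent vector $y\ne0$,*

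$$\liminf_{k\to\infty}\frac1k\ln\|DF^ky\|\ge\frac{\ln\Gamma_0}{2k_0}.$$

*Proof.* (a) Put $c=\eta_{\min}/2$ and define

$$
P_1=Q_1=0,\qquad P_n=\Gamma_0P_{n-1}+2\eta_{\max},\qquad Q_n=Q_{n-1}+\Gamma_0P_n .
$$

Let $\Omega=\{d_n\le\mu P_n\text{ for all }n\}$, which contains $\mathcal S_\delta$. Choose $\vartheta$ so that $(2+\Gamma_0)\vartheta m\le c\mu$ on $\Omega$. By (12),

$$
M_n-2\mu\eta_{\max}\le\zeta_n^+\le M_n+\Gamma_0d_n-c\mu .
$$

Hence $M_{n-1}^+\le M_{n-1}+\Gamma_0\mu P_{n-1}$, and so $d_n^+\le\mu P_n$. The orbit stays in $\Omega$.

Set $V=\max_{n\ge1}(\zeta_n-\mu Q_n)\ge0$. If $d_n=0$ with $n\ge2$, then $\zeta_n^+\le\zeta_n-c\mu$. If $d_n>0$, then $M_n=M_{n-1}\le V+\mu Q_{n-1}$, so $\zeta_n^+\le V+\mu Q_n-c\mu$. Therefore

$$V^+\le\max(0,V-c\mu).$$

This keeps the orbit in the range of Lemma 3 and brings it into $\mathcal A=\Omega\cap\{V=0\}$.

(b) If block $n$ is not triggered, then $e_n=0$, so $d_n\le\vartheta m$ and $\zeta_n^+\le\zeta_n-c\mu$. On $\mathcal A$ we have $-\mu P_N\le\zeta_n\le\mu Q_N$. Any integer $k_0>(P_N+Q_N)/c$ will therefore do.

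(c) Each $B_I$ is lower triangular. Its diagonal entry is $-\Gamma_0$ at a triggered block and 1 elsewhere. By (b), a product of $k_0$ consecutive matrices along an orbit in $\mathcal A$ has diagonal entries of modulus at least $\Gamma_0$.

There are only finitely many such products. In the norm $\max_n\tau^n|y_n|$, their off-diagonal parts are $O(\tau)$. For small $\tau$, each product thus expands every vector by a factor of at least $\Gamma_0^{3/4}$. For small $\vartheta$, the corresponding products of the $DF_I$ expand by at least $\Gamma_0^{1/2}$.

Finally, the branches are local diffeomorphisms, and the switching sets $\hat\zeta_n=\lambda_{n-1}$ lie in finitely many $C^1$ hypersurfaces. Almost every orbit avoids these sets, so $DF^k$ exists along it. ∎

## 6. Dynamic description of the BK system

We now allow strong coupling and show that the blocks can receive independent, arbitrarily prescribed sequences of kicks. Put $A=\Gamma+\beta$.

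**Theorem 4.** *Let $\Gamma>1$ and $A>(1+\sqrt5)/2$. There is an integer $k_1$, depending only on $\Gamma$ and $\beta$, with the following property. For every even $N=2J\ge8$ and $0<\epsilon\le\epsilon_0(N)$, the map $F^{k_1}$ has a compact forward-invariant set that factors onto the full shift on $2^{\lfloor(J-1)/3\rfloor}$ symbols. In particular, the topological entropy per cycle satisfies*

$$
h_{\rm top}\ge\frac{\ln2}{12k_1}\,N .
$$

The condition on $A$ is automatic for $l\ge1$, because then $\beta\ge(1+\Gamma)/3$ and $A>5/3$. It holds in particular for the example of Section 2.

*Proof.* **Step 1: a ring of pairs.** Take the reference state with $\gamma_{2j-1}=0$ and $\gamma_{2j}=s/J$. We call block $2j-1$ the *leader* of pair $j$, and block $2j$ its *follower*.

By (9), the extensions alternate between an odd-site value $\Delta_o$ and an even-site value $\Delta_e$, with

$$\Delta_o=2\theta\Delta_e,\qquad \theta=\kappa/K<\tfrac12 .$$

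By (8), the values of $w$ for leaders and followers satisfy

$$w_o-w_e=(L-R)(\Delta_e)-(L-R)(\Delta_o)>0 .$$

Put $e_*=\mu(w_o-w_e)/\chi$. Near this state a leader is never triggered. A pair fires either *jointly*, with the follower triggered, or as two *split* events.

**Step 2: the kicks.** Number the firings by $i=j+kJ$, where $k$ counts cycles. Let $\xi_i=\hat\zeta_{2j}-\hat\zeta_{2j-1}$. The follower's excess force is $e_i=-\xi_i$ on the joint branch and $e_i=0$ on the split branch.

The gap $\xi_i$ is a smooth, translation-invariant function of the positions of blocks $2j-2,\dots,2j+1$ when the pair fires. Its gradient is

$$(\kappa,\,-K-\kappa,\,K+\kappa,\,-\kappa)+O(\epsilon).$$

Each of these four blocks slips once between firings $i$ and $i+J$. Since $(K+\kappa)\chi=A+1$, the third line of (10) gives

$$
\xi_{i+J}\doteq\xi_i+(A+1)(e_i-e_*)+\beta(e_{i+J-1}-e_*). \tag{13}
$$

Prescribe $\omega_i=0$ for a joint firing and $\omega_i=1$ for a split one. Define $y_i$ by

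$$
\xi_i=-e_*(1+y_i)\ \text{ if }\omega_i=0,\qquad \xi_i=Ae_*(1+y_i)\ \text{ if }\omega_i=1 .
$$

The prescribed branch is the true one whenever $y_i>-1$. In both cases $\xi_i+(A+1)e_i=Ae_*(1+y_i)$. So (13) becomes the backward recursion

$$
Ay_i=-y_{i+J}-\beta y_{i+J-1}+(A+1)\,\omega_{i+J}(1+y_{i+J})+\beta\,\omega_{i+J-1}(1+y_{i+J-1})+o(1). \tag{14}
$$

The error tends to zero with $\epsilon$ and the distance from the reference state, provided $y$ is bounded.

**Step 3: the slow modes.** Let $Y_j$ be the deviation of leader $j$ from its reference position, with the mean subtracted. Let $\tilde\Delta$ denote the deviations of the extensions. If $\xi=O(\mu)$, then (9) and (10) give

$$
\tilde\Delta_{2j-1}+\tilde\Delta_{2j}=Y_{j+1}-Y_j,\qquad \tilde\Delta_{2j-1}=\theta(\tilde\Delta_{2j-2}+\tilde\Delta_{2j})+O(\mu).
$$

These equations determine $\tilde\Delta$ from $Y$ up to $O(\mu)$, because $(1+\theta)z+\theta\ne0$ for $|z|=1$.

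By (6) and Lemma 1, leader $j$ slips by $s+\mu[R(\Delta_{2j-1})+L(\Delta_{2j-2})]+O(\mu^{3/2})$. Hence, with $|\cdot|$ the Euclidean norm,

$$
Y^+=Y+\mu\,\mathcal CY+O(\mu|Y|^2+\mu^{3/2}),
$$

where $\mathcal C$ is circulant. Write $R'_o=R'(\Delta_o)$ and $L'_e=L'(\Delta_e)$. On the mode $Y_j=z^j$, with $z=\exp(\mathrm i\alpha)\ne1$, the eigenvalue of $\mathcal C$ and its real part are

$$
\frac{(z-1)[\theta(1+z)R'_o+L'_e]}{(1+\theta)z+\theta},\qquad
\frac{(1-\cos\alpha)\,[L'_e-2\theta^2(1+\cos\alpha)R'_o]}{|(1+\theta)z+\theta|^2}.
$$

We claim that $L'_e>4\theta^2R'_o$. For $r\ge0$ we have

$$a-s+r+\Delta_o>2\theta\,(a-s+r+\Delta_e).$$

The explicit form of $h''$, together with $2\theta<1$, then gives

$$-4\theta^2h''(\Delta_o-s+r)<-h''(\Delta_e-s+r).$$

By (7) and (8), $L'_e>4\theta^2L'(\Delta_o)>4\theta^2R'_o$, as claimed.

All the real parts are therefore positive. Since $\mathcal C$ is normal,

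$$|Y^+|\ge(1+c\mu)|Y|-C\mu(|Y|^2+\mu^{1/2}),$$

with positive constants $c,C$ that may depend on $N$. For small $\mu$ and $|Y|=O(\mu^{1/4})$, it follows that

$$
|Y^+|\le\mu^{1/4}\quad\Longrightarrow\quad|Y|\le\mu^{1/4}. \tag{15}
$$

**Step 4: preimages.** Linearize a firing at the reference state with $\epsilon=0$. Only the follower's deviation changes, by $-\chi\xi$ on the joint branch and by zero on the split branch. The determinant is $-A$ or 1. Every branch $F_I$ therefore has a $C^1$ inverse near the reference state for small $\epsilon$.

Suppose a state has $|Y|\le\mu^{1/4}$ and bounded $y$. It lies within $O(\mu^{1/4})$ of the reference state, and so does its preimage on any branch. The remainder in (13) is then $o(1)(\mu+\max|\xi|)$. Solving (13) backward shows that the preimage has $\xi=O(\mu)$. Thus (14) applies, and (15) gives $|Y|\le\mu^{1/4}$ for the preimage. We can continue backward as long as $y$ stays bounded.

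**Step 5: free choices.** Let $y^k$ be the vector of the $y_i$ in cycle $k$. If there are no splits in cycle $k$, and pair $J$ is never split, (14) gives

$$
\|y^{k-1}\|\le\rho\,\|y^k\|+o(1),\qquad \rho=\frac{1+\beta}{A}<1. \tag{16}
$$

Fix a small $\tau>0$. Starting from the reference configuration and taking enough all-joint preimages, we reach $\|y\|\le\tau$.

In every $k_1$-th cycle, allow an arbitrary subset of the pairs $j=1,4,7,\dots$, with $j\le J-3$, to be split. Keep all other firings joint. Suppose $\|y^k\|\le\tau$ in such a cycle. By (14), a split at pair $j$ produces the following values, up to $O(\tau)$:

| | pair $j$ | pair $j+1$ | pair $j+2$ |
|---|---|---|---|
| $y^{k-1}$ | $(A+1)/A$ | $\beta/A$ | $0$ |
| $y^{k-2}$ | $-(A+1)/A^2$ | $-\beta(A+2)/A^2$ | $-\beta^2/A^2$ |

The patterns of different splits do not overlap, and all other entries are $O(\tau)$.

The first row is nonnegative. The entries of the second row have modulus less than 1. Indeed, $A^2>A+1$ by hypothesis. Also $\beta<(1+\Gamma)/2<\Gamma$, so

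$$A^2-\beta A=A\Gamma>\Gamma+\beta>2\beta .$$

Choose $\tau$ so small that $y_j^{k-1}\ge-1+\tau$ for all $j$ and $\|y^{k-2}\|\le1-\tau$. Then choose $k_1$ with $\rho^{k_1-2}\le\tau/2$. Both choices depend only on $\Gamma$ and $\beta$.

By (16), for small $\epsilon$ we have $\|y^{k-k_1}\|\le\tau$, and all intermediate entries are at least $-1+\tau$. The construction can therefore be repeated indefinitely, and every prescribed branch is the true one.

Read forward, these orbits realize every finite sequence of choices. They lie in a fixed compact set and satisfy $|\xi_i|\ge\tau e_*$. By continuity of $F$ and compactness, every infinite sequence is realized as well, and the coding by the signs of the $\xi_i$ is continuous. The number of free choices per $k_1$ cycles is $\lfloor(J-1)/3\rfloor\ge N/12$. ∎

**Finite loading rate.** Theorems 1(b) and 4 also hold for $0<\nu\le\nu_0(N,\epsilon)$. On the orbits used there, all gaps and excess forces are bounded away from zero. Every triggered start and every stop is transversal, so the return map near these orbits depends smoothly on $\nu\ge0$. The nondegenerate solution of Theorem 1(b) therefore persists. The inverse branches of Step 4 change by $O(\nu)$, which is absorbed in the errors of Steps 2 and 3.

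## Conclusion

Self-similar stiffness gives each block a slip that depends on the strain around it. Through inequality (8), this turns neutral single-block motions into collective events. The friction then determines the outcome through the number $\Gamma$ of (4). At weak coupling, velocity strengthening gives complete synchronization, while velocity weakening gives chaos with $N-1$ positive exponents. At strong coupling, velocity weakening gives entropy at least proportional to $N$. This makes the kicked-oscillator picture of [3] precise.

The theorems concern a ring with a static-to-kinetic friction drop, slow loading and small $\epsilon$, near the stated reference states. They do not cover the particular free-end simulations of [3]. The admissible range of $\epsilon$ is shown to be independent of $N$ only in Theorem 2, and the invariant set of Theorem 4 is not claimed to attract typical motions.
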